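\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}

\title[Higher connectivity from the classical Bertini theorem]{Higher Connectivity of Tropicalizations from the Classical Bertini Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, of the higher
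connectivity theorem of Maclagan and Yu for tropicalizations of
irreducible varieties. Slicing with an arrangement of hyperplanes,
instead of a single one, allows the classical Bertini theorem to
replace the toric and tropical Bertini theorems. The proof also shows
that the deleted facets may be replaced by arbitrary closed convex sets
that contain no line.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible $d$-dimensional subvariety of the torus
$(K^*)^n$ over a valued field $K$. Its tropicalization $\trop(X)$ can be
subdivided into a finite polyhedral complex $\Sigma$ whose maximal cells,
the \emph{facets}, all have dimension $d$. The cells of dimension $d-1$
are called \emph{ridges}. One says that $\Sigma$ is \emph{$k$-connected
through codimension one} if, for every set $\cG$ of fewer than $k$
facets, any two facets outside $\cG$ are joined by a sequence of facets
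in which consecutive terms share a ridge contained in no member of
$\cG$. The \emph{lineality space} of $\Sigma$ is the largest linear
subspace $L$ with $\sigma+L=\sigma$ for every cell $\sigma$.

The purpose of this paper is to give a short proof of the following
theorem.

\begin{theorem}\label{t:main}
Let $K$ be a valued field, of any characteristic, that is algebraically
closed, complete, or real closed with convex valuation ring. Let
$X\subseteq (K^*)^n$ be an irreducible subvariety of dimension $d$. If
$\Sigma$ is a pure $d$-dimensional rational polyhedral complex supported
on $\trop(X)$, with lineality space of dimension $\ell$, then $\Sigma$ is
$(d-\ell)$-connected through codimension one.
\end{theorem}

In characteristic zero this is due to Maclagan and Yu
\cite[Theorem~1]{MY}, who also observed that the bound is sharp. It
strengthens connectivity through codimension one \cite{CP}, and for the
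normal fan of a rational polytope it is Balinski's Theorem \cite{Bal}.
The hypothesis on the characteristic was removed in \cite{GHM}.
Combinatorial proofs are known for skeleta of polytopes \cite{HY} and for
complexes whose balancing weights are unique up to scaling \cite{Lee},
but these classes do not contain all tropicalizations of irreducible
varieties.

Maclagan and Yu argue by induction, slicing $\trop(X)$ with an affine
hyperplane that misses one of the deleted facets. This raises two
difficulties. First, the slice must again be the tropicalization of an
irreducible variety. That is their tropical Bertini theorem, which rests
on the toric Bertini theorem of Fuchs, Mantova, and Zannier \cite{FMZ},
or on its positive characteristic version \cite{GHM}. Second, a
hyperplane meeting two given facets need not be able to miss a third.
They deal with this using Alexander duality, the Nerve Theorem, the
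balancing condition, and stable intersections.

Both difficulties disappear if we slice with a \emph{union} of
hyperplanes. Such a union is the tropical hypersurface of a product of
binomials. A small perturbation of the product leaves the tropical
hypersurface unchanged, and cuts out an irreducible subvariety of $X$ by
the classical Bertini theorem. Moreover, each hyperplane now only has to
meet one of the two given facets. Repeating this step leads to the
following statement, which involves no polyhedral structure on
$\trop(X)$. We call a convex set \emph{pointed} if it contains no affine
line; the empty set is allowed.

\begin{theorem}[Avoidance Theorem]\label{t:avoid}
Let $K$ be an algebraically closed field with a nontrivial valuation, and
let $X\subseteq(K^*)^n$ be an irreducible subvariety of dimension
$d\geq 1$. Let
\[
Z=B\cup C_1\cup\dots\cup C_{d-1}\subseteq\RR^n,
\]
where $B$ is a finite union of polyhedra of dimension at most $d-2$, and
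the $C_i$ are pointed closed convex sets. Then any two points $x,y\in X$
with $\val(x),\val(y)\notin Z$ lie on an irreducible curve
$\Gamma\subseteq X$ with $\trop(\Gamma)\cap Z=\emptyset$.
\end{theorem}

The tropicalization of an irreducible curve is connected, so
Theorem~\ref{t:main} will follow by taking the $C_i$ to be the deleted
facets and $B$ to be the $(d-2)$-skeleton. Theorem~\ref{t:avoid} also
permits much larger deletions, since one convex set can contain many
facets.

\begin{corollary}\label{c:convex}
In the situation of Theorem~\ref{t:avoid}, the set $\trop(X)\setminus Z$
is connected.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:avoid} and the connectedness of $\trop(\Gamma)$, the
subset $\val(X)\setminus Z$ lies in a single connected component. This
subset is dense, because $Z$ is closed.
\end{proof}

Our proof borrows two ideas. Spending one dimension to avoid each deleted
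facet is the strategy of \cite{MY}. Applying the classical Bertini
theorem to polynomials whose coefficients have restricted valuations is
the method of Cartwright and Payne \cite{CP}, who slice with a tropical
hyperplane; see also \cite[Corollary~5]{Yu}. What we add is the use of
hyperplane arrangements, and the passage from facets to convex sets,
which makes the induction work when a facet is cut into several pieces.
For $Z=\emptyset$, Theorem~\ref{t:avoid} is the familiar fact that two
points of an irreducible variety lie on an irreducible curve
\cite[\S 6]{Mum}.

We prove Theorem~\ref{t:avoid} in Section~\ref{s:avoid} and deduce
Theorem~\ref{t:main} in Section~\ref{s:main}. Section~\ref{s:open}
contains two questions.

\section{Proof of the Avoidance Theorem}\label{s:avoid}

In this section $K$ is algebraically closed and nontrivially valued, so
$\trop(X)$ is the Euclidean closure of $\val(X)$ in $\RR^n$. We write
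$\fm=\{t\in K:\val(t)>0\}$, which is an infinite set. An affine
hyperplane in $\RR^n$ is called \emph{rational} if it has a normal vector
in $\ZZ^n$; there is no condition on its constant term.

The idea of the proof is already visible in the plane.

\begin{example}
The curve $(1-z_1)(1-z_2)=0$ in $(K^*)^2$ is reducible, and its
tropicalization is the union of the two coordinate axes. For
$0\neq t\in\fm$, the curve $(1-z_1)(1-z_2)+t=0$ has the same
tropicalization, but it is irreducible. Up to signs, this is the example
used in \cite{Lee} to distinguish algebraic from tropical irreducibility.
\end{example}

We use the classical Bertini theorem in the following form, which holds
in all characteristics. See \cite[Th\'eor\`emes 6.3(4) and 6.10]{Jou}, or
\cite[Theorem~1.5]{PS}.

\begin{theorem}[Bertini]\label{t:bertini}
Let $U$ be an irreducible variety of dimension $d\geq2$ over $K$, and let
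$\phi\colon U\to\PP^N$ be a morphism with finite fibers. Then
$\phi^{-1}(H)$ is irreducible of dimension $d-1$ for all hyperplanes $H$
in a nonempty Zariski open subset of the dual projective space.
\end{theorem}

The next proposition is our substitute for the tropical Bertini theorem.

\begin{proposition}\label{p:slice}
Let $X\subseteq(K^*)^n$ be an irreducible subvariety of dimension
$d\geq2$, and let $x,y\in X$. Let $H_1,\dots,H_{2n}$ be rational
hyperplanes with
\[
H_1\cap\dots\cap H_n=\{\val(x)\},\qquad
H_{n+1}\cap\dots\cap H_{2n}=\{\val(y)\}.
\]
Then $x$ and $y$ lie on an irreducible subvariety $Y\subset X$ of
dimension $d-1$ with
\[
\trop(Y)\subseteq H_1\cup\dots\cup H_{2n}.
\]
\end{proposition}

\begin{proof}
Let $u_i\in\ZZ^n$ be a normal vector of $H_i$, and define the binomials
\[
h_i(z)=1-(z/x)^{u_i}\quad(i\leq n),\qquad
h_i(z)=1-(z/y)^{u_i}\quad(i>n).
\]
Let $f=(h_1\cdots h_{2n})^2$, and let $g_1,\dots,g_N$ be the products
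$h_ih_j$ and $h_ih_jh_k$ with $i,k\leq n<j$. Each $g_m$ is obtained from
$f$ by omitting some factors. For $t\in\fm^N$ set
\[
f_t=f+t_1g_1+\dots+t_Ng_N,\qquad Y_t=X\cap V(f_t).
\]
All the summands of $f_t$ vanish at $x$ and at $y$, so $x,y\in Y_t$.

We first bound $\trop(Y_t)$. Suppose that $z\in(K^*)^n$ and that
$\val(z)$ lies on none of the $H_i$. Then the two terms of each $h_i(z)$
have different valuations, one of which is $0$, so $\val(h_i(z))\leq0$.
Omitting factors therefore cannot decrease the valuation, and
\[
\val(f(z))\leq\val(g_m(z))<\val(t_mg_m(z))\quad\text{for all }m.
\]
Hence $f_t(z)\neq0$. This shows that $\val(Y_t)$, and thus its closure
$\trop(Y_t)$, is contained in $H_1\cup\dots\cup H_{2n}$.

It remains to choose $t$. Since $u_1,\dots,u_n$ are linearly independent,
the map $(h_1,\dots,h_n)$ on $(K^*)^n$ has finite fibers, and likewise so
does $(h_{n+1},\dots,h_{2n})$. Thus
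\[
E=V(h_1,\dots,h_n)\cup V(h_{n+1},\dots,h_{2n})
\]
is finite. At each point outside $E$ some product $h_ih_j$ with
$i\leq n<j$ is nonzero, so we have a morphism
\[
\phi=(f:g_1:\dots:g_N)\colon X\setminus E\to\PP^N.
\]
It has finite fibers, because $\phi(z)$ determines $h_1(z),\dots,h_n(z)$
through the ratios $h_ih_jh_k/(h_ih_j)$. The set $Y_t\setminus E$ is the
preimage under $\phi$ of the hyperplane with coefficients
$(1:t_1:\dots:t_N)$. As $\fm$ is infinite, these hyperplanes are Zariski
dense in the dual projective space. By Theorem~\ref{t:bertini} we can
therefore choose $t\in\fm^N$ so that $Y_t\setminus E$ is irreducible of
dimension $d-1$. By the Principal Ideal Theorem every component of $Y_t$
has dimension at least $d-1\geq1$, so none is contained in $E$. Hence
$Y=Y_t$ is irreducible of dimension $d-1$.
\end{proof}

The hyperplanes are supplied by a standard separation argument, which is
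where pointedness is needed.

\begin{lemma}\label{l:separate}
Let $C\subset\RR^n$ be a pointed closed convex set, let $R\subset\RR^n$
be finite, and let $p\notin C\cup R$. Then there are $n$ rational
hyperplanes, each disjoint from $C\cup R$, whose intersection is $\{p\}$.
\end{lemma}

\begin{proof}
We may assume that $p=0$ and that $C$ is nonempty. The set $C$ is an
intersection of closed halfspaces, and their normals span $\RR^n$ because
$C$ contains no line. We can thus choose finitely many inequalities
$a_j\cdot w\geq b_j$ that hold on $C$, such that the $a_j$ span $\RR^n$
and, since $0\notin C$, some $b_j$ is positive. The set
\[
W=\Big\{\sum_j\lambda_ja_j \;:\; \text{all }\lambda_j>0,\
\sum_j\lambda_jb_j>0\Big\}
\]
is the image of a nonempty open set under a surjective linear map, so it
is nonempty and open. Every $u\in W$ satisfies $u\cdot w>0$ for all
$w\in C$. Removing from $W$ the finitely many hyperplanes $r^\perp$ with
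$r\in R$ leaves a nonempty open set. This contains linearly independent
rational vectors $u_1,\dots,u_n$, and the hyperplanes $u_i^\perp$ are as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:avoid}]
We use induction on $d$. If $d=1$ then $Z$ is empty, and we take
$\Gamma=X$.

Suppose $d\geq2$. Let $R$ consist of one point from each of the nonempty
polyhedra making up $B$. Apply Lemma~\ref{l:separate} to $C_{d-1}$ and
$R$, once with $p=\val(x)$ and once with $p=\val(y)$, and let $\cA$ be
the union of the resulting $2n$ hyperplanes. These hyperplanes miss $R$,
so none of them contains one of the polyhedra making up $B$. Hence
$B\cap\cA$ is a finite union of polyhedra of dimension at most $d-3$; in
particular it is empty if $d=2$.

By Proposition~\ref{p:slice}, the points $x$ and $y$ lie on an
irreducible subvariety $Y\subset X$ of dimension $d-1$ with
$\trop(Y)\subseteq\cA$. By induction they lie on an irreducible curve
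$\Gamma\subseteq Y$ whose tropicalization misses
\[
Z'=(B\cap\cA)\cup C_1\cup\dots\cup C_{d-2}.
\]
Since $\cA$ misses $C_{d-1}$, we have $Z\cap\cA\subseteq Z'$. As
$\trop(\Gamma)\subseteq\cA$, it follows that $\trop(\Gamma)$ misses $Z$.
\end{proof}

\section{Proof of Higher Connectivity}\label{s:main}

Besides Theorem~\ref{t:avoid}, we need only the following basic
properties of the tropicalization of an irreducible subvariety
$X\subseteq(K^*)^n$.

\begin{enumerate}
\item[(a)] Tropicalization is unchanged by extension of the valued field.
If $K$ is complete, or real closed with convex valuation ring, then each
irreducible component of $X_{\overline K}$ has tropicalization $\trop(X)$
\cite[Proposition~4]{CP}.
\item[(b)] The dimension of $\trop(X)$ equals that of $X$ \cite{BG}. If
$\pi$ is the monomial map of tori given by an integer matrix $A$, then
$\trop(\overline{\pi(X)})=A\trop(X)$ \cite[Corollary~3.2.13]{MS}.
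\item[(c)] If $K$ is complete, then $\trop(X)$ is a connected topological
space \cite{EKL}, \cite[Proposition~3.5]{Gub}.
\end{enumerate}

Property (c) holds because $\trop(X)$ is a continuous image of the
Berkovich analytification of $X$. For curves it is also the base case of
the inductions in \cite{CP} and \cite{MY}. We do not assume connectivity
through codimension one.

\begin{proof}[Proof of Theorem~\ref{t:main}]
As in \cite{MY}, we first adjust the field and remove the lineality
space. By (a) we may assume that $K$ is algebraically closed. Then $X$
stays irreducible under further field extensions, so we may also assume
that $K$ is complete and nontrivially valued.

A polyhedron has the same lineality space as each of its nonempty faces,
so two cells of $\Sigma$ that meet have the same lineality space. By (c),
all cells then have the same lineality space $L$, which is rational of
dimension $\ell$. Choose an $(n-\ell)\times n$ integer matrix $A$ with
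kernel $L$, and let $\pi$ be the corresponding monomial map. The images
under $A$ of the cells of $\Sigma$ are pointed, and form a pure complex of
dimension $d-\ell$ with the same face poset as $\Sigma$. By (b), its
support is the tropicalization of the irreducible variety
$\overline{\pi(X)}$, which therefore has dimension $d-\ell$. We may thus
assume that $\ell=0$ and that every cell is pointed. There is nothing to
prove if $d=0$, so let $d\geq1$.

Let $\cG$ be a set of at most $d-1$ facets, and let $P,Q$ be facets not
in $\cG$. Let $Z$ be the union of the members of $\cG$ and of all cells
of dimension at most $d-2$. The relative interiors of $P$ and $Q$ are
open in $\trop(X)$ and disjoint from $Z$. Since $\val(X)$ is dense in
$\trop(X)$, they contain points $\val(x)$ and $\val(y)$ respectively,
with $x,y\in X$. By Theorem~\ref{t:avoid} and (c), there is a connected
set $\trop(\Gamma)\subseteq\trop(X)\setminus Z$ that meets both $P$ and
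$Q$.

Call a facet outside $\cG$ \emph{reachable} if it is joined to $P$ by a
sequence of facets in which consecutive terms share a ridge contained in
no member of $\cG$, and \emph{unreachable} otherwise. Suppose that $Q$ is
unreachable. The union of the reachable facets and the union of the
unreachable facets are closed sets that cover $\trop(\Gamma)$, and both
meet it. Hence some $w\in\trop(\Gamma)$ lies in a reachable facet
$\sigma$ and in an unreachable facet $\sigma'$. Since $w\notin Z$, the
common face $\sigma\cap\sigma'$ is a ridge, and is contained in no member
of $\cG$. But then $\sigma'$ is reachable, a contradiction.
\end{proof}

\section{Open Questions}\label{s:open}

\begin{description}
\item[A single hyperplane] Our argument bypasses the tropical Bertini
theorem of \cite{MY}, and does not reprove it. Can that theorem also be
deduced from the classical one?
\item[Nonrealizable complexes] Lee \cite{Lee} has shown that the
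conclusion of Theorem~\ref{t:main} holds for all tropical linear spaces,
realizable or not. Does the conclusion of Corollary~\ref{c:convex} hold
for them as well?
\end{description}

\end{document}
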